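\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Qr}{\mathrm{Qr}}
\newcommand{\nacc}{\mathrm{nacc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\gk}{\mathfrak k}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{No universal group, by three transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that groups have the olive property. He deduced that if $\kappa,\lambda$ are regular and $\kappa^+<\lambda<2^\kappa$, then no group of cardinality $\lambda$ embeds all locally finite groups of cardinality $\lambda$. We give a short, self-contained proof. The witnesses to the olive property are explicit quadruples in a Cartesian power of the symmetric group on three letters. No presentations, HNN extensions or amalgams are needed, and the same construction settles the locally finite case.
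\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction, pg.~\pageref{S0}
\smallskip

\noindent\S1\quad The olive property and non-existence, pg.~\pageref{S1}
\begin{quote}
[We recall the property and the set-theoretic hypothesis, and give a condensed form of Shelah's argument that together they exclude universal models.]
\end{quote}

\noindent\S2\quad The olive property for groups, pg.~\pageref{S2}
\begin{quote}
[This is the new proof. It can be read right after Definition~\ref{olive}.]
\end{quote}

\section{Introduction}\label{S0}

\subsection{Background}\

In which cardinals $\lambda$ does some group of cardinality $\lambda$ contain a copy of every other one? Such a group exists when $\lambda=2^{<\lambda}>\aleph_0$, so the question concerns failures of GCH.

For linear orders, Kojman--Shelah \cite{KS} used club guessing to show that there is no universal member in a regular $\lambda$ with $\kappa^+<\lambda<2^\kappa$. Shelah \cite{Sh500} extended this to theories with $\SOP_4$; see D\v{z}amonja \cite{Dz} for a survey. Groups are not covered, since by Shelah--Usvyatsov \cite{SU} they have $\SOP_3$ but not $\SOP_4$. To reach them, Shelah \cite{Sh} introduced the olive property and proved the following. The terms are explained in \ref{olive}--\ref{reading}.

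\begin{theorem}[{\cite[2.1, 2.14, 2.16, 2.17]{Sh}}]\label{main}
1) The class of groups has the $(\eta,\bar k,m)$-olive property for $\eta=\langle0,1,0\rangle$, $\bar k=(2,1)$, $m=6$. So does the pair (locally finite groups, groups).

2) Assume $\Qr(\chi_2,\chi_1,\lambda)$. Given fewer than $\chi_2$ groups, each of cardinality $\le\chi_1$, some locally finite group of cardinality $\lambda$ embeds into none of them.

3) If $\kappa,\lambda$ are regular and $\kappa^+<\lambda<2^\kappa$, this applies with $\chi_1=\lambda$ and $\chi_2=2^\kappa$. In particular there is no universal group in $\lambda$.
\end{theorem}

\subsection{What is done here}\

We give a simpler proof of Theorem~\ref{main}. In \cite{Sh}, part (1) is proved by presenting a group with triple commutators as relators, finding free subgroups in it, and realizing $\lambda$ partial isomorphisms through HNN extensions and free amalgamation. The locally finite case uses a second construction. A finite nilpotent group is given by generators and relations, divided by a central subgroup, enlarged to make certain partial automorphisms inner, and raised to a power indexed by triples of ordinals.

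We change the formulas, and both constructions become unnecessary. The task is to express that an interval $[\alpha,\beta)$ misses a given set $Z\subseteq\lambda$. In $\Sym(3)^\lambda$, put one transposition on the interval and a different one on $Z$. The two elements so obtained commute exactly when the sets are disjoint. The forbidden configuration then reduces to the fact that a centralizer is a subgroup. As a by-product, $m=4$ suffices, and the groups that fail to embed are metabelian of exponent $6$.

The new material is in \S2. Which four clauses of the forbidden configuration to use, and the idea of refuting them by a conjugation, come from \cite[2.4, 2.5]{Sh}. Local finiteness is obtained from a power of a finite group also in \cite[2.14]{Sh}. Expressing disjointness of supports by commutation is a familiar device for Boolean powers. Points and intervals also appear in a characterization of $\SOP_3$ due to Kaplan, Ramsey and Simon; see \cite[\S3]{Ba}.

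We include \S1 so that nothing has to be quoted. Its argument is that of \cite[1.9]{Sh}, with one closure condition in place of the elementary submodels. The method of comparing two embeddings that agree at one point appears already in \cite[1.6]{KS}.

\subsection{Preliminaries}

\begin{notation}
1) For a set $C$ of ordinals, $\nacc(C)=\{\gamma\in C:\sup(C\cap\gamma)<\gamma\}$. A club is a closed unbounded set.

2) In a group, $e$ is the unit, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

3) A \emph{$\lambda$-colouring} is a sequence $\bar f=\langle f_\beta:\beta<\lambda\rangle$ of functions $f_\beta:\beta\to\{0,1\}$. Here $\lambda$ is always an infinite cardinal.
\end{notation}

\section{The olive property and non-existence}\label{S1}

The following restates \cite[1.1, 1.3]{Sh}.

\begin{definition}\label{olive}
Fix positive integers $m,n,k_0,k_1$ and $\eta\in{}^n2$, and let $\bar k=(k_0,k_1)$. For $\iota<2$ and $1\le k\le k_\iota$, let $\psi_{\iota,k}$ be a formula in $k+1$ many $m$-tuples of variables.

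1) A sequence $\langle\bar a_\alpha:\alpha<\lambda\rangle$ of $m$-tuples from $M$ \emph{realizes} the $\lambda$-colouring $\bar f$ in $M$ if
\[
M\models\psi_{\iota,k}[\bar a_{\alpha_0},\dots,\bar a_{\alpha_{k-1}},\bar a_\beta]
\]
whenever $\alpha_0<\dots<\alpha_{k-1}<\beta<\lambda$ and $f_\beta$ is constantly $\iota$ on $[\alpha_0,\alpha_{k-1}]$.

2) A sequence $\langle\bar c_0,\dots,\bar c_\ell\rangle$ of $m$-tuples from $N$, where $\ell\le n$, is an \emph{$\eta$-chain} in $N$ if
\[
N\models\psi_{\iota,k}[\bar c_{i_0},\dots,\bar c_{i_{k-1}},\bar c_{i_k}]
\]
whenever $i_0<\dots<i_k\le\ell$ and $\eta(i_0)=\dots=\eta(i_{k-1})=\iota$. Note that $\eta$ is not consulted at the last index $i_k$.

3) Let $(\gk_1,\gk_2)$ be a pair of classes of structures, with a notion of embedding. It has the \emph{$(\eta,\bar k,m)$-olive property in $\lambda$} if there are formulas $\psi_{\iota,k}$, preserved by embeddings, such that:
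\begin{enumerate}
\item[(a)] every $\lambda$-colouring is realized in some member of $\gk_1$ of cardinality $\lambda$;
\item[(b)] no member of $\gk_2$ has an $\eta$-chain of length $n+1$.
\end{enumerate}
Omitting $\lambda$ means ``in every $\lambda$'', and a single class $\gk$ stands for $(\gk,\gk)$. For classes of groups the formulas are required to be quantifier free.
\end{definition}

\begin{definition}\label{Qr}
Let $\lambda$ be regular uncountable and $\lambda\le\chi_1<\chi_2$. Then $\Qr(\chi_2,\chi_1,\lambda)$ says that there are
\begin{itemize}
\item a set $S\subseteq\lambda$ and sets $C_\delta\subseteq\delta$ for $\delta\in S$,
\item functions $g_{j,\delta}:C_\delta\to\{0,1\}$ and families $\cA_{j,\delta}$ of subsets of $\nacc(C_\delta)$, for $j<\chi_2$ and $\delta\in S$,
\item a family $\cP\subseteq[\chi_1]^{\le\lambda}$ of cardinality $<\chi_2$,
\end{itemize}
such that:
\begin{enumerate}
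\item[(a)] if $j\ne j'$, $A\in\cA_{j,\delta}$ and $A'\in\cA_{j',\delta}$, then $g_{j,\delta}$ and $g_{j',\delta}$ differ at some point of $A\cap A'$;
\item[(b)] for every $j<\chi_2$ and $F:S\to\chi_1$ there is $u\in\cP$ such that, for every club $E$ of $\lambda$, some $\delta\in S$ satisfies $F(\delta)\in u$ and $\nacc(C_\delta)\cap E\in\cA_{j,\delta}$.
\end{enumerate}
\end{definition}

\begin{discussion}\label{reading}
This is the hypothesis $\Qr_1$ of \cite[1.6]{Sh}, in the form in which it is used there. For $\chi_1=\lambda$ the two are equivalent: take $\cP=\{\lambda\}$.

For $\chi_1>\lambda$ one point needs care. The definition in \cite{Sh} asks that each of the two requirements on $\delta$ in (b) hold on a set positive for an ideal $I$. The proof of \cite[1.9(2)]{Sh} then uses one $\delta$ satisfying both. So the definition has to be read as guaranteeing that the two sets meet, and (b) says just this. They do meet if the second set has its complement in $I$, as with the club guessing ideal, or if $\cP$ is cofinal in $[\chi_1]^{\le\lambda}$ and $u$ is chosen to include the range of $F$. We make no claim under a reading that allows them to be disjoint.
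\end{discussion}

\begin{fact}\label{guess}
If $\kappa,\lambda$ are regular and $\kappa^+<\lambda<2^\kappa$, then $\Qr(2^\kappa,\lambda,\lambda)$.
\end{fact}

\begin{proof}
We use Shelah's club guessing \cite[Ch.~III]{Shg}, and recall its standard proof.
\begin{enumerate}
\item[$(*)$] There are $S\subseteq\lambda$ and sets $C_\delta\subseteq\delta$ of order type $\kappa$, for $\delta\in S$, such that every club of $\lambda$ includes some $C_\delta$.
\end{enumerate}
[Why? For each $\delta<\lambda$ of cofinality $\kappa$ fix a cofinal $D_\delta\subseteq\delta$ of order type $\kappa$. For a club $E$, let $S(E)$ be the set of limit points of $E$ of cofinality $\kappa$. For $\delta\in S(E)$ let
\[
C_\delta(E)=\{\sup(E\cap\alpha):\alpha\in D_\delta,\ E\cap\alpha\neq\emptyset\},
\]
a cofinal subset of $E\cap\delta$ of order type $\kappa$. If no $\langle C_\delta(E):\delta\in S(E)\rangle$ works, choose decreasing clubs $E_i$ for $i<\kappa^+$ with $C_\delta(E_i)\not\subseteq E_{i+1}$ for all $\delta\in S(E_i)$. As $\kappa^+<\lambda$, there is $\delta\in S(\bigcap_iE_i)$. For each of the $\kappa$ many $\alpha\in D_\delta$, the value $\sup(E_i\cap\alpha)$, read as $-1$ if the set is empty, is non-increasing in $i$ and so eventually constant. Hence $C_\delta(E_i)=C_\delta(E_{i+1})\subseteq E_{i+1}$ for some $i$, a contradiction.]

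Since $|\nacc(C_\delta)|=\kappa$, we can choose the $g_{j,\delta}$ for $j<2^\kappa$ with pairwise distinct restrictions to $\nacc(C_\delta)$. Let $\cA_{j,\delta}=\{\nacc(C_\delta)\}$ and $\cP=\{\lambda\}$.
\end{proof}

\begin{theorem}\label{nonuniv}
Assume $\Qr(\chi_2,\chi_1,\lambda)$, and that $(\gk_1,\gk_2)$ has the $(\eta,\bar k,m)$-olive property in $\lambda$. Let $\cM$ consist of fewer than $\chi_2$ members of $\gk_2$, each of cardinality $\le\chi_1$. Then some member of $\gk_1$ of cardinality $\lambda$ embeds into no member of $\cM$.
\end{theorem}

This includes the models of a complete theory $T$ with the olive property and $|T|\le\lambda$, under elementary embeddings.

\begin{proof}
Suppose not. Then every $\lambda$-colouring is realized in some $N\in\cM$. For each $N\in\cM$, identify its $m$-tuples with distinct ordinals below $\chi_1$. For each nonempty $u\in\cP$ fix a listing of $u$ of length $\lambda$, repetitions allowed, and let $u[\gamma]$ be the set of its first $\gamma$ entries.

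For $j<\chi_2$ define a colouring $\bar f^j$ by $f^j_\delta(\alpha)=g_{j,\delta}(\min(C_\delta\setminus\alpha))$ if $\delta\in S$ and $C_\delta\setminus\alpha\ne\emptyset$, and $f^j_\delta(\alpha)=0$ otherwise. Let $\langle\bar a^j_\alpha:\alpha<\lambda\rangle$ realize it in $N_j\in\cM$. Let $u_j\in\cP$ be given by \ref{Qr}(b) for $j$ and the function $\delta\mapsto\bar a^j_\delta$. There is a club $E_j$ of $\lambda$ such that every $\gamma\in E_j$ satisfies:
\begin{enumerate}
\item[$(*)_1$] Let $\beta<\gamma$ and let $s$ be a finite sequence from $u_j[\gamma]$. Suppose there is $\alpha>\beta$ such that $\bar a^j_\alpha\in u_j$ and $s\cat\langle\bar a^j_\alpha\rangle$ is an $\eta$-chain in $N_j$. Then there is such an $\alpha$ with $\alpha<\gamma$ and $\bar a^j_\alpha\in u_j[\gamma]$.
\end{enumerate}
[Why? Choose a witness $\alpha$ for each $(\beta,s)$ that has one, together with a place of $\bar a^j_\alpha$ in the listing. Take the limit ordinals closed under these choices.]

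Choose $\delta_j\in S$ with $\bar a^j_{\delta_j}\in u_j$ and $\nacc(C_{\delta_j})\cap E_j\in\cA_{j,\delta_j}$. There are fewer than $\chi_2$ possible quadruples $(N_j,u_j,\delta_j,\bar a^j_{\delta_j})$, so two indices $j_0\ne j_1$ give the same one, say $(N,u,\delta,\bar b)$. By \ref{Qr}(a), after possibly interchanging $j_0$ and $j_1$, there is $\gamma\in\nacc(C_\delta)\cap E_{j_0}\cap E_{j_1}$ with $g_{j_\iota,\delta}(\gamma)=\iota$ for $\iota=0,1$. Put $\alpha_{-1}=\sup(C_\delta\cap\gamma)<\gamma$. Then
\begin{enumerate}
\item[$(*)_2$] $f^{j_\iota}_\delta$ is constantly $\iota$ on $(\alpha_{-1},\gamma)$, for $\iota=0,1$.
\end{enumerate}

By induction on $\ell<n$ we choose $\alpha_\ell\in(\alpha_{\ell-1},\gamma)$ such that
\begin{enumerate}
\item[$(*)_3$] $\bar c_\ell:=\bar a^{j_{\eta(\ell)}}_{\alpha_\ell}$ lies in $u[\gamma]$, and $\langle\bar c_0,\dots,\bar c_\ell,\bar b\rangle$ is an $\eta$-chain in $N$.
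\end{enumerate}
Let $\iota=\eta(\ell)$ and $s=\langle\bar c_i:i<\ell\rangle$. We know that $s\cat\langle\bar b\rangle$ is an $\eta$-chain (vacuously so if $\ell=0$), and that $\bar b=\bar a^{j_\iota}_\delta\in u$ with $\delta>\gamma$. So $(*)_1$ for $j_\iota$ gives $\alpha_\ell\in(\alpha_{\ell-1},\gamma)$ such that $\bar c_\ell\in u[\gamma]$ and $s\cat\langle\bar c_\ell\rangle$ is an $\eta$-chain.

The only demands on $s\cat\langle\bar c_\ell,\bar b\rangle$ left to check are those involving both of its last two places. They have the form $\psi_{\iota,k}[\bar c_{i_0},\dots,\bar c_{i_{k-1}},\bar b]$, where $i_{k-1}=\ell$ and $\eta(i_0)=\dots=\eta(i_{k-1})=\iota$. All these tuples belong to the sequence realizing $\bar f^{j_\iota}$, with indices $\alpha_{i_0}<\dots<\alpha_\ell<\delta$. So the demands hold by $(*)_2$.

For $\ell=n-1$ we get an $\eta$-chain of length $n+1$ in $N$, a contradiction.
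\end{proof}

\begin{remark}
The variant \cite[1.9(5)]{Sh}, not needed below, lets the $g_{j,\delta}$ take values in ${}^\partial2$, where $\partial<\lambda$ and $\chi_1^\partial=\chi_1$. The same proof applies. Each $j$ now gives colourings $\bar f^{j,\varepsilon}$ for $\varepsilon<\partial$. Merge them into one colouring with $f^j_{\partial\beta+\varepsilon}(\partial\alpha+\varepsilon')=f^{j,\varepsilon}_\beta(\alpha)$ for $\alpha<\beta$ and $\varepsilon,\varepsilon'<\partial$. Then $\langle\bar a^j_{\partial\alpha+\varepsilon}:\alpha<\lambda\rangle$ realizes $\bar f^{j,\varepsilon}$. Apply \ref{Qr}(b) and the counting to the blocks $\langle\bar a^j_{\partial\delta+\varepsilon}:\varepsilon<\partial\rangle$, coded below $\chi_1$. In $(*)_1$ use the at most $\lambda$ tuples occurring in blocks coded in $u_j$, and intersect the $\partial$ clubs. Finally carry out $(*)_3$ in a coordinate $\varepsilon$ where $g_{j_0,\delta}(\gamma)$ and $g_{j_1,\delta}(\gamma)$ differ.
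\end{remark}

\section{The olive property for groups}\label{S2}

\subsection{General and locally finite groups}

\begin{theorem}\label{groups}
The pair (locally finite groups, groups), and hence the class of groups, has the $(\eta,\bar k,m)$-olive property for $\eta=\langle0,1,0\rangle$, $\bar k=(2,1)$ and every $m\ge4$. Moreover, every $\lambda$-colouring is realized in a subgroup of $\Sym(3)^\lambda$ of cardinality $\lambda$.
\end{theorem}

\begin{proof}
We may take $m=4$, since dummy variables can be added. The formulas $\varphi_0=\psi_{0,1}$, $\varphi_1=\psi_{1,1}$ and $\psi=\psi_{0,2}$ are
\begin{align*}
\varphi_0(\bar x,\bar y)&:\quad [x_2,y_0]=e,\\
\varphi_1(\bar x,\bar y)&:\quad x_0^{\,y_2}=x_1\ \wedge\ [x_0,y_3]=e\ \wedge\ [x_1,y_3]\ne e,\\
\psi(\bar x,\bar y,\bar z)&:\quad [x_2^{-1}y_2,\,z_3]=e.
\end{align*}

\noindent\underline{No group has an $\eta$-chain of length $4$.}
Such a chain $\langle\bar a,\bar b,\bar c,\bar d\rangle$ would satisfy
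\[
\varphi_0[\bar a,\bar b],\qquad\varphi_1[\bar b,\bar c],\qquad\varphi_1[\bar b,\bar d],\qquad\psi[\bar a,\bar c,\bar d].
\]
Let $h=a_2^{-1}c_2$. The first two formulas give $b_0^{\,h}=b_0^{\,c_2}=b_1$. By the last two, $d_3$ commutes with $b_0$ and with $h$. So it commutes with $b_1$, contrary to $\varphi_1[\bar b,\bar d]$.

\medskip
\noindent\underline{Every $\lambda$-colouring $\bar f$ is realized.}
Let $p=(1\,2)$, $q=(1\,3)$ and $r=(2\,3)$. Then $p^r=q$ and $[q,p]\ne e$. For $t\in\Sym(3)$ and $A\subseteq\lambda$, let $t_A\in\Sym(3)^\lambda$ have value $t$ on $A$ and $e$ elsewhere. Put $Z_\alpha=\{\xi<\alpha:f_\alpha(\xi)=1\}$ and
\[
\bar a_\alpha=\bigl\langle\,p_{\{\alpha\}},\ q_{\{\alpha\}},\ r_{[0,\alpha)},\ p_{Z_\alpha}\,\bigr\rangle.
\]
Let $\alpha<\beta<\lambda$.
\begin{itemize}
\item $\varphi_0[\bar a_\alpha,\bar a_\beta]$ always holds, as $r_{[0,\alpha)}$ and $p_{\{\beta\}}$ have disjoint supports.
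\item Suppose $f_\beta(\alpha)=1$. As $\alpha<\beta$, the element $r_{[0,\beta)}$ conjugates $p_{\{\alpha\}}$ to $q_{\{\alpha\}}$. As $\alpha\in Z_\beta$, the element $p_{Z_\beta}$ commutes with $p_{\{\alpha\}}$ but not with $q_{\{\alpha\}}$. So $\varphi_1[\bar a_\alpha,\bar a_\beta]$ holds.
\item Suppose $\beta<\gamma<\lambda$ and $f_\gamma$ is constantly $0$ on $[\alpha,\beta]$. Then $r_{[0,\alpha)}^{-1}r_{[0,\beta)}=r_{[\alpha,\beta)}$ and $p_{Z_\gamma}$ have disjoint supports. So $\psi[\bar a_\alpha,\bar a_\beta,\bar a_\gamma]$ holds.
\end{itemize}
Thus $\bar f$ is realized in the subgroup generated by the entries of the $\bar a_\alpha$, which has cardinality $\lambda$.

Finally, $\Sym(3)^\lambda$ is locally finite. Indeed, finitely many of its elements are all constant on the pieces of one finite partition of $\lambda$, and the functions constant on those pieces form a finite group.
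\end{proof}

\subsection{No universal group}

\begin{conclusion}
Theorem~\ref{main} holds. Moreover, the group in its parts (2) and (3) can be taken inside $\Sym(3)^\lambda$, so it is metabelian of exponent $6$.
\end{conclusion}

\begin{proof}
Part (1) is contained in Theorem~\ref{groups}. For part (2), apply Theorem~\ref{nonuniv} with $\gk_1$ the class of groups embeddable into $\Sym(3)^\lambda$ and $\gk_2$ the class of all groups. This pair has the olive property in $\lambda$ by Theorem~\ref{groups}. Part (3) then follows from Fact~\ref{guess}.
\end{proof}

\begin{remark}
We used only that $\Sym(3)$ is finite and has an element $p$ that fails to commute with a conjugate $q=p^r$. The dihedral group of order $16$ also qualifies, with $p$ a reflection and $r$ a rotation of order $8$. So the groups that fail to embed can instead be taken to be nilpotent $2$-groups of class $3$. For comparison, $\SOP_3$ for generic nilpotent groups of class $c\ge3$ and prime exponent greater than $c$ is proved in \cite{DMRS}.
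\end{remark}

\end{document}
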